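# A short computer-free classification of the periodic triangulations of ℤ⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutour Sikirić and Garber proved, by an exhaustive computer search, that $\mathbb Z^4$ has exactly four periodic triangulations and that every partial periodic triangulation extends to a full one. We prove both statements by hand. Instead of attaching simplices one at a time, we determine the possible edge vectors. In suitable coordinates they are either all signed $0/1$ vectors, or all vectors of squared length at most $4$ in the lattice $D_4$. The triangulations can then be read off.

## 1. Introduction

Let $L$ be a lattice of rank $4$. A *partial triangulation* of $L$ is a family of $4$-simplices with vertices in $L$ that is invariant under translation by $L$, and in which any two simplices meet in a common, possibly empty, face. It is a *triangulation* if it covers the space. Thus all triangulations in this paper, partial or not, are periodic.

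**Theorem** (Dutour Sikirić and Garber [4], Theorem 5.5 of the 2018 preprint).

1. *There are exactly four triangulations of $\mathbb Z^4$ up to $\mathrm{GL}_4(\mathbb Z)$.*
2. *Every partial triangulation of $\mathbb Z^4$ is contained in a triangulation.*

**Previous work.** Voronoi [7] found the three Delaunay triangulations of $\mathbb Z^4$. Alexeev [1, Example 5.13.1], [2, §4] constructed a fourth, "red-triangular" triangulation from a tiling described by Erdahl and Ryshkov [5]. To my knowledge, the only proof of the Theorem is the one in [4]. It shows that all simplices are unimodular. It then limits the neighbours across a facet to ten, by an induction modulo $2^k$ with six cases. Finally, a GAP program enumerates partial triangulations up to isomorphism by adding adjacent simplices. Both parts of the Theorem rest on that computation.

**What is new.** We give a proof with no computer search and no enumeration of partial triangulations. It uses no result of [4], and it does not assume Voronoi's classification. Part 2 is proved without assuming that the simplices are connected through facets.

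For a partial triangulation $\mathcal P$, let $E=-E$ be the set of edge vectors of its simplices. We call these vectors simply *edges*. The main step is the following statement, in which $D_4=\{x\in\mathbb Z^4:\sum x_i\text{ is even}\}$.

**Proposition.** *For every partial triangulation of $L$, at least one of the following holds.*

- **(A)** *Some isomorphism $L\to\mathbb Z^4$ maps $E$ into $\pm\{0,1\}^4$.*
- **(D)** *Some isomorphism $L\to D_4$ maps every edge to a vector of squared length $2$ or $4$.*

Some ingredients are known. The midpoint argument of Lemma 1 is classical and is also used in [4]. Lemma 2 is proved differently in [4]. Lemma 3 is a special case of Howe's theorem [6]. We include proofs of all three. The models in Section 5 are Voronoi's triangulations, and the flip used there is Alexeev's.

## 2. Three elementary lemmas

Fix a nonempty partial triangulation $\mathcal P$. Periodicity and the face-to-face condition give the following principle.

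> $(*)$ If $S,T\in\mathcal P$, and $s\in S$ and $y\in T$ are congruent modulo $L$, then the smallest face of $S$ containing $s$ is the translate by $s-y$ of the smallest face of $T$ containing $y$.

**Lemma 1.** *Edges that are congruent modulo $2L$ are equal up to sign.*

*Proof.* Apply $(*)$ to their midpoints. ∎

**Lemma 2.** *The edges at any vertex of a simplex $S\in\mathcal P$ form a basis of $L$.*

*Proof.* Use barycentric coordinates, so that $S=\operatorname{conv}(e_0,\dots,e_4)\subset\mathbb R^5$. The translation lattice $L$ contains
$$A=\{x\in\mathbb Z^5:\textstyle\sum x_i=0\},$$
and we must show that $L=A$.

For a vector $y$ with coordinate sum $0$, let $\|y\|$ be the sum of its positive coordinates. If $\|y\|\le1$, then $y$ is a difference of two points of $S$. A simplex has no two parallel edges, so by $(*)$ two distinct points of $S$ that are congruent modulo $L$ are vertices. Hence
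$$\|y\|>1\quad\text{for all }y\in L\setminus A. \tag{1}$$

Suppose $x\in L\setminus A$, and let $\theta$ be its vector of fractional parts. The sum $\sum\theta_i$ is a positive integer, and the sums for $x$ and $-x$ add up to at most $5$. So we may assume that $\sum\theta_i\le2$ and $\theta_0\ge\dots\ge\theta_4$.

If the sum is $1$, then $\theta-e_0$ violates (1). So the sum is $2$, and (1) applied to $\theta-e_0-e_1$ gives $\theta_0+\theta_1<1$. Then $0<\theta_1<\frac12$, so
$$y=(2\theta_0-1,\ 2\theta_1,\ 2\theta_2-1,\ 2\theta_3-1,\ 2\theta_4-1)\in 2x+A$$
lies in $L\setminus A$. But $\|y\|=\max(2\theta_1,\,2\theta_0+2\theta_1-1)<1$, contradicting (1). ∎

**Lemma 3.** *Suppose a three-dimensional pyramid over a parallelogram has its vertices in $\mathbb Z^3$ and contains no other lattice point. Then the three edges at a base vertex form a basis of $\mathbb Z^3$.*

*Proof.* The base is a fundamental parallelogram of the lattice in its plane. So we may take it to be $[0,1]^2\times\{0\}$, with apex $(a,b,m)$ and $m\ge1$. The section at height $1$ is the square $(\frac am,\frac bm)+[0,1-\frac1m]^2$, which contains $(\lceil \frac am\rceil,\lceil \frac bm\rceil)$. This lattice point must be the apex, so $m=1$. ∎

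## 3. The edges, seen from one simplex

Fix $S=\operatorname{conv}(e_0,\dots,e_4)\in\mathcal P$, so that $L=A$. The class of a vector modulo $2A$ is determined by its set of odd coordinates. By Lemma 2, an edge has two or four odd coordinates. Lemma 1 now gives two facts.

- An edge with two odd coordinates is a *root* $e_i-e_j$, because the roots are edges of $S$.
- Any other edge has exactly one even coordinate. We call the index of that coordinate its *colour*. Up to sign, there is at most one edge of each of the five colours.

A coloured edge is *short* if it has the form $\pm(e_a+e_b-e_c-e_d)$. We then denote it by $ab|cd$ and call the pairs $ab$ and $cd$ its *halves*.

For a pair $P\subset\{0,\dots,4\}$, let $b_P\in\{\pm1\}^5$ be the vector whose entries $-1$ are exactly at $P$. Then $b_P-e_i$ has colour $i$. It is short exactly when $i\notin P$, and in that case $P$ is one of its halves. Put
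$$N(P)=\{i: b_P-e_i\in E\}.$$

**Lemma 4.** *Every coloured edge $w$ equals $\pm(b_P-e_i)$ for some $i$ and some pair $P$ with $|N(P)|\ge2$. If $w$ is not short, then $P$ can be chosen with $|N(P)|\ge4$.*

*Proof.* Say $w=q-p$ has colour $0$, where $p,q$ are vertices of $T\in\mathcal P$. Let $r$ be another vertex of $T$. The sets of odd coordinates of $r-p$ and $r-q$ have symmetric difference $\{1,2,3,4\}$. So there are two possibilities.

- **(a)** Neither set contains $0$. Then $r-p$ and $r-q$ are roots with disjoint supports, and $w$ is short.
- **(b)** Both sets contain $0$. Then one of $r-p$ and $r-q$ is a root $\pm(e_j-e_0)$.

*Suppose $w$ is short*, say $w=e_1+e_2-e_3-e_4=b_{34}-e_0=e_0-b_{12}$. By Lemma 2, some $r-p$ has odd $0$th coordinate, so (b) occurs. Therefore one of
$$w+(e_0-e_j)=b_{34}-e_j,\qquad w-(e_0-e_j)=e_j-b_{12}$$
is an edge, with $j\neq0$. So $P=34$ or $P=12$ works.

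*Suppose $w$ is not short.* Then each of the other three vertices is joined to $p$ or to $q$ by a root $\pm(e_j-e_0)$. By Lemma 2, these three roots and $w$ form a basis of $A$. So the three indices $j$ are distinct, say $1,2,3$, and $w_4=\pm1$.

We may assume that the vertices with $j=1,2$ are joined to $p$. Two vertices joined to $p$ differ by an edge with two odd coordinates, hence by a root. So all vertices joined to $p$ have the form $p+\varepsilon(e_j-e_0)$ with the same sign $\varepsilon$. The map $y\mapsto e_0+\varepsilon(y-p)$ takes $T$ to a simplex with the same edge vectors, namely
$$T'=\operatorname{conv}(e_0,e_1,e_2,r,z),\qquad z=e_0+\varepsilon w,$$
where $r=z\pm(e_3-e_0)$ or $r=e_3$. All coordinates of $z$ are odd, their sum is $1$, and $z_4=\pm1$. It suffices to show that $z-e_3\in E$ and $z\in\{\pm1\}^5$, since then $z=b_P$ with $N(P)\supseteq\{0,1,2,3\}$.

**Case 1: $r=z\pm(e_3-e_0)$.** The edges $r-e_1$ and $r-e_2$ each have two odd coordinates, so
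$$r=e_1\pm(e_2-e_4)=e_2\pm(e_1-e_4).$$
Hence $r=e_1+e_2-e_4$. Since $z-e_0$ is not short, $z=r+e_3-e_0=b_{04}$. Also $z-e_3=r-e_0\in E$.

**Case 2: $r=e_3$.** Now $T'=\operatorname{conv}(\Delta,z)$ with $\Delta=\operatorname{conv}(e_0,\dots,e_3)$, so $z-e_3\in E$. Write $z=x+\eta e_4$ with $x_4=0$ and $\eta=\pm1$. By symmetry, it is enough to prove $x_0=\pm1$.

We cannot have $\varepsilon=\eta=1$, since then $T'$ would be a member of $\mathcal P$ distinct from $S$ and overlapping it. For the other signs, take $0<t<1$ and $u,v\in\Delta$, and put $y=tz+(1-t)v$. The smallest face of $T'$ containing $y$ has a coloured edge, whereas $S$ has none. So by $(*)$, $y-\varepsilon s\notin\mathbb Z^5$ for every $s\in S$. Choose $s$ as follows.

| $(\varepsilon,\eta)$ | $s$ | $y-\varepsilon s$ modulo $\mathbb Ze_4$ | $X$ | $Y$ |
|---|---|---|---|---|
| $(1,-1)$ | $(1-t)e_4+tu$ | $t(x-u)+(1-t)v$ | $x-\Delta$ | $\Delta$ |
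| $(-1,1)$ | $(1-t)e_4+tu$ | $t(x+u)+(1-t)v$ | $x+\Delta$ | $\Delta$ |
| $(-1,-1)$ | $te_4+(1-t)u$ | $tx+(1-t)(u+v)$ | $\{x\}$ | $2\Delta$ |

In each row we obtain:
$$tX+(1-t)Y\ \text{ contains no integer point for }0<t<1. \tag{2}$$

In the three rows respectively, consider the following pyramid over a parallelogram, with vertices in $X\cup Y$:

- base $e_1,\ e_2,\ x-e_1,\ x-e_2$ and apex $e_3$;
- base $e_1,\ e_2,\ x+e_2,\ x+e_1$ and apex $e_3$;
- base $2e_1,\ e_1+e_2,\ e_2+e_3,\ e_1+e_3$ and apex $x$.

The edges at the first base vertex are $e_2-e_1$, $e_3-e_1$, and a vector whose $0$th coordinate is the odd number $x_0$. In particular, the pyramid is three-dimensional.

By (2), an integer point of the pyramid lies in the convex hull of its vertices from $X$ alone, or of its vertices from $Y$ alone. Up to sign and integer translation, each such hull is a face of $\Delta$ or the parallelogram spanned by $e_2-e_1$ and $e_3-e_1$. So the point is a vertex. By Lemma 3, the three edges form a basis of $\{a\in A:a_4=0\}$. Hence $x_0=\pm1$. ∎

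## 4. Proof of the Proposition

Call a pair $P$ *good* if every coloured edge either has the form $\pm(b_P-e_i)$, or is short and has its colour in $P$.

**If there is a good pair, then (D) holds.** Say $P=34$. The map
$$x\mapsto(x_0,\,x_1,\,x_2,\,x_3-x_4)$$
is an isomorphism $A\to D_4$. It sends the roots to vectors of squared length $2$ or $4$. It sends the vectors $b_{34}-e_i$ to $(0,1,1,0)$, $(1,0,1,0)$, $(1,1,0,0)$ and $(1,1,1,\pm1)$. It sends short edges of colour $3$ or $4$ into $\{\pm1\}^4$. This gives (D).

**If $|N(P)|\ge4$, then $P$ is good.** An edge with colour $i\in N(P)$ is $\pm(b_P-e_i)$. So let $w$ be an edge of colour $i\notin N(P)$. By Lemma 4, $w=\pm(b_Q-e_i)$ with $|N(Q)|\ge2$, and $Q\ne P$.

Any $k\in N(Q)\setminus\{i\}$ also lies in $N(P)$. Then $b_Q-e_k=-(b_P-e_k)$ by Lemma 1, which means that $P$, $Q$ and $\{k\}$ partition $\{0,\dots,4\}$. This determines $k$, so $|N(Q)|=2$, and $w$ is short by Lemma 4. Thus $i\notin Q\cup\{k\}$, that is, $i\in P$.

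**If there is no good pair, then (A) holds.** By the last step and Lemma 4, all coloured edges are short, and each shares a half with an edge of another colour. Moreover, since no pair $P$ is good, for each $P$ some edge with colour outside $P$ does not have $P$ as a half. These facts determine all five coloured edges.

1. Some two edges share a half. After relabelling, they are $13|24$ and $03|24$, of colours $0$ and $1$.
2. Since $24$ is not good, there is an edge of colour $3$ other than $01|24$. Exchanging the labels $2$ and $4$ if necessary, it is $02|14$.
3. This edge shares a half with another edge. By the symmetry $(01)(24)$, we may assume that the half is $02$. Colour $1$ is taken, so the other edge is $02|13$, of colour $4$.
4. Since $13$ is not good, there is an edge of colour $2$ other than $04|13$. It is not $01|34$, which shares no half with the other four. So it is $03|14$.

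In each of these five vectors, and in each root, the nonzero coordinates are alternately $1$ and $-1$. So the isomorphism $A\to\mathbb Z^4$ given by the partial sums
$$x\mapsto(x_0,\ x_0+x_1,\ x_0+x_1+x_2,\ x_0+x_1+x_2+x_3)$$
maps $E$ into $\pm\{0,1\}^4$. ∎

## 5. Proof of the Theorem

It remains to list the simplices that the Proposition allows. Let $f_1,\dots,f_4$ be the standard basis of $\mathbb R^4$.

### Case (A)

The five vertices of a simplex with edges in $\pm\{0,1\}^4$ form a chain in the coordinatewise order, and the total increase is at most $(1,1,1,1)$. So the four steps are $f_1,\dots,f_4$ in some order. These simplices form the standard Freudenthal triangulation $\mathcal F$, which cuts each unit cube into $24$ simplices. Thus $\mathcal P\subseteq\mathcal F$.

### Case (D)

Recall the regular honeycomb $\{3,3,4,3\}$ with vertex set $D_4$ [3]. The eight even vertices of each unit cube of $\mathbb Z^4$ span a cross-polytope. The corners left over assemble into the cross-polytopes $\operatorname{conv}(c\pm f_i)$ around the odd points $c$. The vertices of each cell are exactly the points of $D_4$ at distance $1$ from its centre.

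The diagonals of the cells are exactly the lattice segments of squared length $4$. There are three translation classes of cells, and their diagonals form three *frames*:

- the vectors $\pm2f_i$;
- the vectors in $\{\pm1\}^4$ with an even number of minus signs;
- the vectors in $\{\pm1\}^4$ with an odd number of minus signs.

Vectors in the same frame are congruent modulo $2D_4$. Vectors in different frames have inner product $\pm2$. By Lemma 1 we can choose $d_1,d_2,d_3$, one from each frame, so that
$$E\subseteq E_d:=\{v\in D_4:|v|^2=2\}\cup\{\pm d_1,\pm d_2,\pm d_3\}.$$
After a signed permutation of the coordinates, and up to the signs of the $d_i$,
$$d_1=2f_4,\qquad d_2=(1,1,1,1),\qquad d_3=(-1,1,1,1)\ \text{ or }\ (1,1,1,-1).$$

Cut each cell into eight simplices around its chosen diagonal. No facet is subdivided, so we obtain a triangulation with edge set $E_d$. Call it $\mathcal D$ for the first value of $d_3$ and $\mathcal D'$ for the second.

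Now let $T$ be any lattice $4$-simplex with edges in $E_d$. We count the diagonals among its edges.

*No diagonal.* The edges at a vertex would have a Gram matrix with diagonal entries $2$ and all other entries $1$. Its determinant is $5$, which is not the square of an integer. So this case is impossible.

*One diagonal.* The other three vertices have squared distance $2$ from both of its ends, hence distance $1$ from its midpoint. So they are vertices of its cell, and no two of them are opposite. Thus $T$ belongs to $\mathcal D$ or $\mathcal D'$, respectively.

*At least two diagonals.* Two of them are not parallel, so they lie in different frames and have inner product $\pm2$. If the diagonals of $T$ were pairwise disjoint, two of them, $pq$ and $rs$, would satisfy
$$2\langle q-p,s-r\rangle=|s-p|^2+|r-q|^2-|r-p|^2-|s-q|^2=0.$$
So two diagonals share a vertex. The third side of their triangle has squared length $8\pm4$, which must be $4$. The sides are therefore $\pm d_1,\pm d_2,\pm d_3$. These are linearly dependent, which forces $d_3=(1,1,1,-1)$, and $T$ has no further diagonal.

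Up to sign and translation, the triangle is
$$\alpha=\operatorname{conv}(0,d_1,d_2).$$
The other two vertices of $T$ have squared distance $2$ from each of $0,d_1,d_2$. So they are vertices of
$$\gamma=\operatorname{conv}(f_1+f_4,\ f_2+f_4,\ f_3+f_4).$$

For the first value of $d_3$ we have shown that $\mathcal P\subseteq\mathcal D$. Assume from now on that $d_3=(1,1,1,-1)$.

### The flip

The triangles $\alpha$ and $\gamma$ lie in orthogonal planes and have the same centroid. So $C=\operatorname{conv}(\alpha\cup\gamma)$ has two subdivisions into three simplices:

- $C_\alpha$, which joins $\alpha$ to each side of $\gamma$;
- $C_\gamma$, which joins $\gamma$ to each side of $\alpha$.

They agree on the boundary of $C$. We have just shown that every simplex with edges in $E_d$ either belongs to $\mathcal D'$ or is a translate of a member of $\pm C_\alpha$.

Each simplex of $C_\gamma$ has edges in $E_d$ and exactly one diagonal, so it belongs to $\mathcal D'$. It also determines $\gamma$, as the face opposite that diagonal. Hence the translates of $C$ and $-C$ are unions of pairwise disjoint sets of simplices of $\mathcal D'$.

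We may therefore *flip* $C_\gamma$ to $C_\alpha$ in all translates of $C$. Independently, we may flip $-C_\gamma$ to $-C_\alpha$ in all translates of $-C$. This gives four triangulations:

- $\mathcal D'$, with no flip;
- $\mathcal R$, flipped in the translates of $C$;
- $-\mathcal R$, flipped in the translates of $-C$;
- $\mathcal D''$, flipped in both.

Since $\alpha$ and $\gamma$ cross, $\mathcal P$ cannot contain both a member of $C_\alpha$ and a member of $C_\gamma$. The same holds in $-C$. By periodicity, $\mathcal P$ is contained in one of these four triangulations. **This proves part 2.**

### Counting the classes

A triangulation contained in another is equal to it. So every triangulation is equivalent to $\mathcal F$, $\mathcal D$, $\mathcal D'$, $\mathcal R$ or $\mathcal D''$.

*The triangulations $\mathcal D'$ and $\mathcal D''$ are equivalent.* The only affine relation among the six vertices of $C$ is the equality of the two centroids. So there is an affine involution $\sigma$ exchanging $\alpha$ and $\gamma$. The nonzero differences of the six vertices are, up to sign,
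$$d_1,\ d_2,\ d_3,\qquad f_i\pm f_j\quad(1\le i<j\le4).$$
These make up exactly $E_d$, which generates $D_4$. Thus $\sigma$ preserves $D_4$ and permutes the simplices with edges in $E_d$. It also permutes the translates of $C$, and those of $-C$, exchanging their two subdivisions. So $\sigma$ maps $\mathcal D'$ to $\mathcal D''$, and by periodicity its linear part does too.

*The triangulations $\mathcal F,\mathcal D,\mathcal D',\mathcal R$ are pairwise inequivalent.*

- Only $\mathcal R$ fails to be invariant under $x\mapsto-x$.
- Each of $\mathcal F$ and $\mathcal D$ contains every lattice $4$-simplex whose edges lie in its edge set. The triangulation $\mathcal D'$ does not, since it omits $C_\alpha$.
- In $\mathcal D$, a chosen diagonal lies in exactly $8$ simplices. In $\mathcal F$, the translation classes of simplices correspond to the cyclic orders of the five vectors $f_1,\dots,f_4,-\sum f_i$. The edge $\sum_{i\in I}f_i$ occurs exactly when its summands are consecutive. So each edge of $\mathcal F$ lies in $|I|!\,(5-|I|)!\in\{12,24\}$ simplices.

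**This proves part 1.** ∎

## 6. Two remarks

**Names.** Delaunay triangulations are centrally symmetric, and the red-triangular triangulation is not. So $\mathcal F,\mathcal D,\mathcal D'$ are Voronoi's three triangulations, and $\mathcal R$ is Alexeev's.

**Lower dimensions.** The method also gives uniqueness and extension for $n\le3$, where Lemmas 1 and 2 hold with the same proofs. For $n\le2$, the roots fill all nonzero classes modulo $2$. For $n=3$ one class remains, and a tetrahedron has at most one edge in it. That edge is a sum of two roots, so after relabelling it is $\pm(1,-1,1,-1)$. Taking partial sums as in Section 4, every partial triangulation lies in a Freudenthal triangulation.
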